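\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\DG}{\Delta_p^G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Erfc}{Erfc}

\title[Varadhan-type formulas from a single Gaussian]
{Varadhan-type formulas for the game-theoretic $p$-laplacian from a single Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Varadhan-type formulas of Berti and Magnanini for
the game-theoretic $p$-laplacian, parabolic and elliptic, with their uniform
rates. It uses only the definition of viscosity solution and one Gaussian, taken
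at positive times for the lower bounds and at negative times for the upper
bounds. It also yields the threshold $p=N$ in the parabolic rate, which was left
open in Berti's thesis. The asymptotics of $q$-means follow by a rescaling.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p\le\infty$, the \emph{game-theoretic $p$-laplacian} acts on a smooth
function, away from its critical points, by
\[
\DG u=\frac1p\,\Delta u+\Bigl(1-\frac2p\Bigr)
\frac{\langle\nabla^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}.
\]
It owes its name to tug-of-war games \cite{PS}. Let $\Om\subset\RR^N$, $N\ge2$,
be an open set, possibly unbounded, with boundary $\Ga\neq\varnothing$. We study
bounded viscosity solutions $u$ and $u^\ve$ of the problems
\begin{gather}
u_t=\DG u\ \text{ in }\Om\times(0,\infty),\quad
u=0\ \text{ on }\Om\times\{0\},\quad
u=1\ \text{ on }\Ga\times(0,\infty),\label{P}\\
u^\ve=\ve^2\DG u^\ve\ \text{ in }\Om,\qquad u^\ve=1\ \text{ on }\Ga.\label{E}
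\end{gather}
We write $d_\Ga$ for the distance to $\Ga$ and $p'=p/(p-1)$, with $p'=1$ if
$p=\infty$.

The main theorem of Berti's thesis \cite[Theorems 3.5 and 3.6]{B}, obtained with
Magnanini in \cite{BM1,BM2}, extends Varadhan's formulas \cite{V} to these
problems. It states that, if $\Ga=\pa(\RR^N\setminus\ol\Om)$, then for all
$x\in\ol\Om$
\begin{equation}\label{V}
\lim_{t\to0^+}4t\log u(x,t)=-p'\,d_\Ga(x)^2,\qquad
\lim_{\ve\to0^+}\ve\log u^\ve(x)=-\sqrt{p'}\,d_\Ga(x).
\end{equation}
Uniform rates, which depend on the modulus of continuity of $\Ga$, are given in
\cite[Theorems 3.7 and 3.9]{B}.

The proof in \cite{B} solves \eqref{E} inside and outside a ball by modified
Bessel functions and analyses them at zero and at infinity. The parabolic upper
bound is then reached through a Fourier--Bessel series, a Laplace transform and
monotonicity in time. A later paper on Pucci operators \cite{BM3} shortens this
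last step by comparing with $e^{t/\ve^2}u^\ve$ in a ball. It keeps the Bessel
functions and the general comparison theorems for viscosity solutions. For linear
operators there is also the method of Evans and Ishii \cite{EI}, which passes to
a limiting Hamilton--Jacobi equation and was recently used in \cite{BMM}.

Our proof needs none of these tools. It rests on the function
\begin{equation}\label{Phi}
\Phi(r,t)=|t|^{-n/2}e^{-r^2/(4t)},\qquad t\ne0,\qquad n=1+\frac{N-1}{p-1},
\end{equation}
where $r$ is $\sqrt{p'}$ times the distance to a chosen centre, and $n=1$ if
$p=\infty$. For $t<0$, $\Phi$ is a barrier from above. For $t>0$, its integral in
time is a barrier from below. The same two barriers apply to
$e^{t/\ve^2}u^\ve$, so they also settle the elliptic problem. Since they are
smooth, comparison with them follows from the definition of viscosity solution.

In this way we prove \eqref{V} in Theorem \ref{th:main} and the rates in Theorem
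\ref{th:rates}, with two improvements. First, the limits \eqref{V} are uniform on
compact sets without any further assumption on $\Ga$. Second, the parabolic rate
has the same threshold $p=N$ as the elliptic one, as was expected in the
introduction of \cite{B}. In particular, for $p>N$,
\[
4t\log u(x,t)+p'\,d_\Ga(x)^2=O(t|\log t|)
\]
in every open set. The elliptic rate stated in \cite{B} for $p=N$ needs a
correction; see Remark \ref{rem:pN}.

The functions we use are known. For $t>0$, $\Phi$ is the solution of Banerjee and
Garofalo \cite{BG}. Centring it just outside $\Om$, at a point depending on $t$
when a rate is wanted, is the idea of the lower bound in \cite{BM1}. Its time
integral is the continuous point source of heat conduction \cite[Chapter X]{CJ}.
For $t<0$, it is the classical barrier in the proof of uniqueness for the Cauchy
problem \cite[\S2.3.3]{Ev}. The number $n$ is the fictitious dimension of
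\cite{PV}. The product $e^{t/\ve^2}u^\ve$ is borrowed from \cite{BM3}, but we use
it in the opposite direction, to get elliptic estimates from parabolic ones.

Section \ref{sec:prel} contains the preliminaries and Section \ref{sec:var} the
proof of the main theorem. In Section \ref{sec:q}, which is not needed for that
proof, we recover the formulas of \cite{B} for $q$-means.

\section{Preliminaries on viscosity solutions}\label{sec:prel}

\subsection{Definitions}
Let $\phi$ be of class $C^2$. A \emph{value} of $\DG\phi$ at a point is any number
\[
\frac1p\,\Delta\phi+\Bigl(1-\frac2p\Bigr)\langle\nabla^2\phi\,\nu,\nu\rangle,
\qquad\text{where }|\nu|=1\text{ and }\nabla\phi=|\nabla\phi|\,\nu .
\]
There is only one value where $\nabla\phi\ne0$. A continuous function $v$ is a
\emph{viscosity solution} of $v_t=\DG v$ if, at every local maximum (minimum)
point of $v-\phi$, we have $\phi_t\le\DG\phi$ (respectively $\ge$) for some value
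of $\DG\phi$. For the elliptic equation the inequality is $v\le\ve^2\DG\phi$
(respectively $\ge$). This is the usual definition by semicontinuous envelopes.
Real multiples of solutions are solutions.

A $C^2$ function $w$ is a \emph{classical supersolution} if $w_t\ge\DG w$, or
$w\ge\ve^2\DG w$ in the elliptic case, for all values of $\DG w$. Classical
subsolutions and solutions are defined accordingly.

The data in \eqref{P} and \eqref{E} are attained continuously. On
$\Ga\times\{0\}$, where they jump, it is understood as usual that the limit values
of $u$ lie between $0$ and $1$ (see also Remark \ref{rem:data}). As in \cite{B},
we take the solutions as given and do not discuss their existence.

\subsection{Comparison with smooth functions}

\begin{lem}\label{lem:comp}
Let $D\subset\RR^N$ be open.
\begin{enumerate}[(i)]
\item Let $v$ be a viscosity solution and $w$ a classical supersolution of the
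parabolic equation in $D\times(0,t)$, both continuous on $D\times(0,t]$. Suppose
that $\limsup\,(v-w)(y,s)\le0$ when $(y,s)$ tends to a point of
$(\pa D\times[0,t])\cup(D\times\{0\})$, and when $|y|\to\infty$, uniformly in $s$.
Then $v\le w$ on $D\times(0,t]$.
\item Let $v$ be a viscosity solution and $w$ a classical supersolution of the
elliptic equation in $D$. If $\limsup\,(v-w)\le0$ at each point of $\pa D$ and at
infinity, then $v\le w$ in $D$.
\end{enumerate}
The symmetric statements hold for classical subsolutions.
\end{lem}

\begin{proof}
If (i) fails, then $v-w-\eta/(t-s)$ has a positive supremum for some $\eta>0$. By
the assumptions, this is attained in $D\times(0,t)$. At the maximum point
$w_s+\eta/(t-s)^2\le\DG w\le w_s$, which is absurd. If (ii) fails, then $v-w$ has
a positive maximum in $D$, and there $v\le\ve^2\DG w\le w$, which is absurd too.
For subsolutions, change the signs of $v$ and $w$.
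\end{proof}

\subsection{The global solutions}
Given a \emph{centre} $z\in\RR^N$, put $r=\sqrt{p'}\,|y-z|$. If $w$ depends on $y$
only through $r$, then
\begin{equation}\label{rad}
\DG w=w_{rr}+\frac{n-1}{r}\,w_r\qquad\text{where }r>0\text{ and }w_r\ne0 .
\end{equation}
If $w$ is smooth at $z$, its Hessian there is a multiple of the identity. So
$\DG w$ has only one value at $z$, namely the limit $n\,w_{rr}$ of \eqref{rad}.

For both signs of $t$, the function \eqref{Phi} satisfies
\[
\Phi_t=\Bigl(\frac{r^2}{4t^2}-\frac n{2t}\Bigr)\Phi
=\Phi_{rr}+\frac{n-1}r\,\Phi_r .
\]
Thus it is a classical solution of the parabolic equation. For $r,t>0$ so is
\[
W(r,t)=\int_0^t\Phi(r,s)\,ds,
\]
because $W_r<0$ and $W_{rr}+\frac{n-1}rW_r=\int_0^t\Phi_s\,ds=\Phi=W_t$. We set
\[
K(\rho)=W(\rho,1)=\int_0^1s^{-n/2}e^{-\rho^2/(4s)}\,ds .
\]
This function is finite for $\rho>0$ and decreases to $0$ as $\rho\to\infty$.
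Moreover, $K(0)$ is finite exactly when $n<2$, that is, when $p>N$.

\begin{lem}\label{lem:basic}
We have $0\le u\le1$ and $0\le u^\ve\le1$. The function
$v(y,s)=e^{s/\ve^2}u^\ve(y)$ is a viscosity solution of the parabolic equation.
\end{lem}

\begin{proof}
Let $Q=r^2+2nt$ in the parabolic case and $Q=r^2+2n\ve^2$ in the elliptic case.
Since $\DG Q=2n$, for $\eta>0$ the function $-\eta Q$ is a classical subsolution
and $1+\eta Q$ is a classical supersolution. By Lemma \ref{lem:comp}, the bounded
solution lies between them. Now let $\eta\to0$.

If $v-\phi$ has a local extremum at $(y,s)$, then $\phi_s=v/\ve^2$ there, and
$u^\ve-e^{-s/\ve^2}\phi(\cdot,s)$ has an extremum of the same kind at $y$. The
viscosity inequality for $u^\ve$ is then the one required of $v$.
\end{proof}

\section{Varadhan-type formulas}\label{sec:var}

In this section we write $d=\sqrt{p'}\,d_\Ga(x)$. For $z\notin\Om$ we put
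$K_z=K(\sqrt{p'}\,d_\Ga(z))$.

\subsection{Barriers in the parabolic case}

\begin{lem}[Estimate from below]\label{lem:below}
Let $v\ge0$ be a viscosity solution of $v_t=\DG v$ in $\Om\times(0,\infty)$, with
boundary values at least $1$ on $\Ga\times(0,\infty)$. Let $z\notin\Om$ with
$K_z<\infty$. Then, for $x\in\Om$, $r=\sqrt{p'}\,|x-z|$ and $0<t\le1$,
\[
v(x,t)\ge\frac{t^2e^{-r^2/4}}{2K_z}\;e^{-r^2/(4t)} .
\]
\end{lem}

\begin{proof}
Centre $W$ at $z$. On $\Om\times(0,1]$ we have $W\le K_z$, and $W$ tends uniformly
to $0$ both as $t\to0^+$ and as $r\to\infty$. Hence $v\ge W/K_z$ by Lemma
\ref{lem:comp}. The interval $t/(1+t)\le s\le t$ has length at least $t^2/2$, and
on it $\Phi(r,s)\ge e^{-r^2/4}e^{-r^2/(4t)}$.
\end{proof}

\begin{lem}[Estimate from above]\label{lem:above}
For $x\in\Om$ and $t>0$,
\[
u(x,t)\le(1+\xi)^{n/2}e^{1-\xi},\qquad\text{where }\xi=\frac{d^2}{4t}.
\]
\end{lem}

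\begin{proof}
Let $B\subset\Om$ be the ball with centre $x$ and radius $d_\Ga(x)$. For $T>t$
consider the classical solution centred at $x$
\begin{equation}\label{w}
w=T^{n/2}\,\Phi(r,s-T)=\Bigl(\frac T{T-s}\Bigr)^{n/2}\exp\frac{r^2}{4(T-s)},
\qquad0\le s\le t .
\end{equation}
It is positive, and $w\ge e^{d^2/(4T)}$ on $\pa B$. Since $u\le1$ and $u$ vanishes
on $B\times\{0\}$, Lemma \ref{lem:comp} gives $u\le e^{-d^2/(4T)}w$. At $(x,t)$
this reads
\[
u(x,t)\le\Bigl(\frac T{T-t}\Bigr)^{n/2}e^{-d^2/(4T)} .
\]
Take $T=t+t/\xi$. Then $T/(T-t)=1+\xi$ and $d^2/(4T)=\xi^2/(1+\xi)\ge\xi-1$.
\end{proof}

\subsection{Barriers in the elliptic case}

\begin{lem}\label{lem:ell}
Let $x$, $z$ and $r$ be as in Lemma \ref{lem:below}. Then
\[
\frac{\ve^4e^{-1-r^2/4}}{2K_z}\;e^{-r/\ve}\le u^\ve(x)\le
\Bigl(1+\frac d\ve\Bigr)^{n/2}e^{1-d/\ve}.
\]
The first inequality holds if $\ve r/2+\ve^2\le1$, and the second for all $\ve>0$.
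\end{lem}

\begin{proof}
We use the solution $v=e^{s/\ve^2}u^\ve$ of Lemma \ref{lem:basic}. For the first
inequality apply Lemma \ref{lem:below} at $t=\ve r/2+\ve^2$, and note that
$t\ge\ve^2$ and $t/\ve^2+r^2/(4t)\le1+r/\ve$.

For the second, take $B$ and $w$ as in \eqref{w}, with $t=\ve d$ and $T=t+\ve^2$.
By the arithmetic--geometric mean inequality,
\[
\frac{d^2}{4(T-s)}\ge\frac d\ve-\frac{T-s}{\ve^2}=\frac s{\ve^2}-1 .
\]
Hence $v\le e^{s/\ve^2}\le e\,w$ on $\pa B$, while $v\le1\le w$ for $s=0$. Lemma
\ref{lem:comp} gives $v(x,t)\le e\,w(x,t)$, which is the claim.
\end{proof}

\subsection{Pointwise Varadhan-type formulas}
Let $\tau$ stand for $t$ or $\ve$. Accordingly, let $E_\tau(x)$ stand for
\[
4t\log u(x,t)+p'\,d_\Ga(x)^2\qquad\text{or}\qquad
\ve\log u^\ve(x)+\sqrt{p'}\,d_\Ga(x).
\]
Clearly $E_\tau=0$ on $\Ga$. Let $x\in\Om$ with $d_\Ga(x)\le L$, and let $\bar x$
be a point of $\Ga$ nearest to $x$. If $z\notin\Om$, $K_z<\infty$ and
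$|z-\bar x|\le1$, then $r\le d+\sqrt{p'}\,|z-\bar x|$. Taking logarithms in Lemmas
\ref{lem:below}--\ref{lem:ell}, we obtain
\begin{equation}\label{key}
|E_\tau(x)|\le C\,\bigl\{\,|z-\bar x|+\tau|\log\tau|+\tau\log^+K_z\bigr\}
\qquad\text{for }0<\tau<\tau_0 ,
\end{equation}
where $C$ and $\tau_0$ depend only on $N$, $p$ and $L$. It remains to choose $z$.

\begin{thm}\label{th:main}
Let $1<p\le\infty$ and $\Ga=\pa(\RR^N\setminus\ol\Om)$. Then both formulas
\eqref{V} hold for every $x\in\ol\Om$, and the limits are uniform on compact
subsets of $\ol\Om$.
\end{thm}

\begin{proof}
Let $S\subset\ol\Om$ be compact and $0<\delta<1$. The points $\bar x$, for
$x\in S$, lie in a compact subset of $\Ga$. By assumption, this is covered by
finitely many balls of radius $\delta$ with centres $z\notin\ol\Om$. For these
centres $K_z<\infty$, so \eqref{key} gives
$\limsup_{\tau\to0^+}\sup_S|E_\tau|\le C\delta$. Now let $\delta\to0$.
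\end{proof}

\subsection{Quantitative uniform formulas}
Let $\omega$ be continuous and strictly increasing on $[0,\infty)$, with
$\omega(0)=0$. Following \cite{B}, $\Om$ is \emph{of class $C^{0,\omega}$} if
there is $r_0>0$ with the following property. In each ball of radius $r_0$ centred
on $\Ga$, and in suitable coordinates $(y',y_N)$, $\Ga$ is the graph of a function
of $y'$ with modulus of continuity $\omega$, and $\Om$ is the region below it. Set
\[
\psi_\omega(\tau)=\min_{0\le s\le r_0}\sqrt{s^2+[\omega(s)-\tau]^2},
\qquad\text{so that }0<\psi_\omega(\tau)\le\tau .
\]

\begin{thm}\label{th:rates}
The following estimates hold as $\tau\to0^+$, for both problems, uniformly on
every subset of $\ol\Om$ on which $d_\Ga$ is bounded.
\begin{enumerate}[(i)]
\item If $N<p\le\infty$ and $\Om$ is arbitrary, then $E_\tau=O(\tau|\log\tau|)$.
\item If $p=N$ and $\Om$ is of class $C^{0,\omega}$, then
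$E_\tau=O\bigl(\tau|\log\tau|+\tau\log|\log\psi_\omega(\tau)|\bigr)$.
\item If $1<p<N$ and $\Om$ is of class $C^{0,\omega}$, then
$E_\tau=O\bigl(\tau|\log\psi_\omega(\tau)|\bigr)$.
\end{enumerate}
In particular, the estimate in (iii) holds in $C^{0,\omega}$ sets for all $p$.
Furthermore, if $p=\infty$ and $\Om$ is arbitrary, then
$0\le\ve\log u^\ve+d_\Ga\le\ve\log2$ on $\ol\Om$.
\end{thm}

\begin{proof}
If $p>N$, then $K(0)<\infty$, and (i) is \eqref{key} with $z=\bar x$.

For (ii) and (iii), put the origin of the local coordinates at $\bar x$ and take
$z=(0',\tau)$, with $\tau<r_0/2$. Then $z\notin\ol\Om$. A point $y\in\Ga$ nearest
to $z$ has $|y|\le2\tau<r_0$, and hence $y_N\le\omega(|y'|)$. So the segment from
$z$ to $y$ meets the graph of $\omega(|\cdot|)$, which shows that
$d_\Ga(z)\ge\rho:=\psi_\omega(\tau)$. Splitting the integral at $s=\rho^2$, we get
\[
K_z\le K(\rho)\le K(1)\,\rho^{2-n}+\int_{\rho^2}^1s^{-n/2}\,ds .
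\]
This is $O(|\log\rho|)$ if $p=N$, that is $n=2$, and $O(\rho^{2-n})$ if $p<N$.
Now apply \eqref{key}.

If $p=\infty$, then $n=p'=1$. By \eqref{rad}, $e^{-r/\ve}$ and
$\cosh(r/\ve)/\cosh(d/\ve)$ are classical solutions of the elliptic equation.
Centre the first at $\bar x$ and compare in $\Om$. Centre the second at $x$ and
compare in the ball of radius $d$. This gives
$e^{-d/\ve}\le u^\ve(x)\le2e^{-d/\ve}$.
\end{proof}

\begin{rem}\label{rem:pN}
For $p=N$, the statement of \cite[Theorem 3.9]{B} omits the term $\ve|\log\ve|$,
although it appears in the proof there. The term is necessary. In the unit disc,
with $p=N=2$, we have $u^\ve(0)=1/I_0(\sqrt2/\ve)$, and
$I_0(s)\sim e^s/\sqrt{2\pi s}$ gives $E_\ve(0)\sim\frac12\ve|\log\ve|$. But the
disc admits $\omega(s)=s$, for which
$\log|\log\psi_\omega(\ve)|\sim\log|\log\ve|$.
\end{rem}

\begin{rem}\label{rem:data}
Theorems \ref{th:main} and \ref{th:rates} hold for any bounded non-negative
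solution $v$ whose values on $\Ga$ are at least some $m>0$, with zero initial
values in the parabolic case and with bounds independent of $\ve$ in the elliptic
case. (The last assertion of Theorem \ref{th:rates} becomes $E_\ve=O(\ve)$.)
Indeed, the proofs of the lower bounds apply to $v/m$, and those of the upper
bounds to $v/\sup v$. This covers the variable boundary data of
\cite[Corollaries 3.8 and 3.10]{B}. It also shows that our convention on
$\Ga\times\{0\}$ serves in this section only to ensure $u\ge0$, which the
logarithm in \eqref{V} presupposes.
\end{rem}

\section{Asymptotics for $q$-means}\label{sec:q}

To treat both problems at once, let $(U,h,f)$ denote either
\[
\bigl(u(\cdot,t),\ 2\sqrt{t/p'},\ \Erfc\bigr)\qquad\text{or}\qquad
\bigl(u^\ve,\ \ve/\sqrt{p'},\ \sigma\mapsto e^{-\sigma}\bigr),
\]
where $\Erfc\sigma=\frac2{\sqrt\pi}\int_\sigma^\infty e^{-s^2}ds$. The upper
bounds in Lemmas \ref{lem:above} and \ref{lem:ell} give
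\begin{equation}\label{dom}
0\le U\le C_n\,e^{-d_\Ga/(2h)}\qquad\text{in }\Om .
\end{equation}

\subsection{Improving the barriers}

\begin{lem}\label{lem:layer}
Let $x\in\Om$ and let $\bar x\in\Ga$ be nearest to $x$. Suppose that two balls of
radius $a>2d_\Ga(x)$, one in $\Om$ and one in $\RR^N\setminus\ol\Om$, touch at
$\bar x$. Then
\[
|U(x)-f(d_\Ga(x)/h)|\le Ch,\qquad\text{with }C=C(N,p,a).
\]
\end{lem}

\begin{proof}
Let $z_i$ and $z_e$ be the centres of the interior and the exterior ball. The ball
of radius $d_\Ga(x)$ about $x$ also touches the exterior ball at $\bar x$. Hence
$|x-z_e|=a+d_\Ga(x)$ and $|x-z_i|=a-d_\Ga(x)$. For $|x-z_i|<b<a$ set
\[
w^e=f\Bigl(\frac{|y-z_e|-b}h\Bigr)\ \text{ in }\Om,\qquad
w^i=f\Bigl(\frac{b-|y-z_i|}h\Bigr)\ \text{ in }A=\{a/2<|y-z_i|<b\}.
\]
Both functions satisfy $w_t=w_{rr}$ in the parabolic case and $w=\ve^2w_{rr}$ in
the elliptic case. The last term of \eqref{rad} is at most $C_0/h$ in absolute
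value, with $C_0=C_0(N,p,a)$. In the two cases we have $dh/dt=2/(p'h)$ and
$\ve^2=p'h^2$, respectively. Therefore, if $C\ge p'C_0$, then $w^e-Ch$ is a
classical subsolution and $w^i+Ch$ is a classical supersolution.

We have $w^e\le1$, and $w^e$ tends uniformly to $0$ at infinity and as $t\to0^+$.
So $U\ge w^e-Ch$ by Lemma \ref{lem:comp}. Next, $w^i=1$ on the outer sphere of
$A$. On the inner sphere $U\le Ch$ by \eqref{dom}, if $C$ is large. In the
parabolic case $u$ also vanishes initially on $\ol A\subset\Om$. So
$U\le w^i+Ch$ in $A$. Evaluate both bounds at $x$ and let $b\to a$.
\end{proof}

\subsection{The formula for $q$-means}
For $1<q\le\infty$, the \emph{$q$-mean} $\mu_q$ of $U$ on a ball $B$ is the
constant $\mu$ that minimizes $\|U-\mu\|_{L^q(B)}$; see \cite{IMW}. The next
statement combines \cite[Theorems 4.7 and 4.11]{B}, which extend the heat content
formula of \cite{MS}. We keep the final balancing argument of \cite{B}, but a
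dilation replaces the co-area formula and the geometric lemma of \cite{MS}. Let
$\beta_k$ be the volume of the unit ball of $\RR^k$.

\begin{thm}
Let $1<p\le\infty$, let $\Om$ be of class $C^2$, and let $B=B_R(x)\subset\Om$
satisfy $\ol B\setminus\Om=\{\bar x\}$. Suppose that the principal curvatures of
$\Ga$ at $\bar x$, with respect to the inward normal, satisfy $\kappa_j<1/R$, and
put $\Pi=\prod_{j=1}^{N-1}(1-R\kappa_j)$. Then, for $1<q<\infty$,
\[
\lim_{h\to0^+}\Bigl(\frac Rh\Bigr)^{\frac{N+1}{2(q-1)}}\mu_q=
\biggl\{\frac{2^{\frac{N-1}2}\beta_{N-1}}{\beta_N\sqrt\Pi}
\int_0^\infty f(\sigma)^{q-1}\sigma^{\frac{N-1}2}d\sigma\biggr\}^{\frac1{q-1}} .
\]
Moreover, $\mu_\infty\to1/2$ as $h\to0^+$.
\end{thm}

The constants agree with those of \cite{B}, since
$\beta_{N-1}/\beta_N=2^{-N}N!\big/\bigl[(\tfrac{N-1}2)!\bigr]^2$.

\begin{proof}
The maximum of $U$ on $\ol B$ is $1$, and its minimum tends to $0$ by \eqref{dom}.
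Their average is $\mu_\infty$, which therefore tends to $1/2$.

Let $q<\infty$ and $\mu=\mu_q$. By minimality,
\begin{equation}\label{bal}
\int_B(U-\mu)_+^{q-1}\,dy=\int_B(\mu-U)_+^{q-1}\,dy .
\end{equation}
Also $0\le\mu\,|B|^{1/q}\le2\|U\|_{L^q(B)}$, so $\mu\to0$ by \eqref{dom}.

Choose principal coordinates with $\bar x=0$ and $B=\{|y|^2<2Ry_N\}$. Since $\Ga$
is of class $C^2$ (see \cite[\S14.6]{GT}), Lemma \ref{lem:layer} applies with a
fixed $a$ at all points of $\Om$ near $0$, and at these points
\[
d_\Ga(y)=\sigma(y)+o(|y|^2),\qquad\text{where }
\sigma(y)=y_N-\frac12\sum_{j=1}^{N-1}\kappa_jy_j^2 .
\]
It follows that $d_\Ga(y)\ge c\,y_N$ in $B$ for some $c>0$. Near $0$ this holds
because $|y|^2<2Ry_N$ and $R\kappa_j<1$. Elsewhere it holds by compactness.

Substitute $y=(\sqrt h\,\zeta',h\zeta_N)$. As $h\to0^+$, the image of $B$
increases to $P=\{|\zeta'|^2<2R\zeta_N\}$, and $d_\Ga(y)/h\to\sigma(\zeta)$ for
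each $\zeta\in P$. Thus $U(y)\to f(\sigma(\zeta))$ by Lemma \ref{lem:layer}, while
$U(y)\le C_ne^{-c\zeta_N/2}$ by \eqref{dom}. By dominated convergence, the
left-hand side of \eqref{bal} is asymptotic to $J\,h^{(N+1)/2}$, where
\[
J=\int_Pf(\sigma(\zeta))^{q-1}d\zeta
=\frac{\beta_{N-1}}{\sqrt\Pi}\int_0^\infty f(\sigma)^{q-1}
(2R\sigma)^{\frac{N-1}2}d\sigma .
\]
Here we used that, in the variables $(\zeta',\sigma)$, the slices of $P$ are the
ellipsoids $\sum_j(1-R\kappa_j)\zeta_j^2<2R\sigma$.

The right-hand side of \eqref{bal} is at most $\mu^{q-1}|B|$, so $\mu$ is bounded
below by a positive multiple of a power of $h$. By \eqref{dom}, $U/\mu\to0$ at
each point of $B$. Hence that side, which equals
$\mu^{q-1}\int_B(1-U/\mu)_+^{q-1}dy$, is asymptotic to $\mu^{q-1}\beta_NR^N$.
Equating the two asymptotics gives the formula.
\end{proof}

\end{document}
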